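\documentclass[11pt,a4paper]{amsart}
\usepackage[arrow,curve,matrix]{xy}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\title[Which quivers have a maximal green sequence?]{How hard is it to
decide whether a quiver has a maximal green sequence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

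\begin{abstract}
We prove that it is $\PSPACE$-hard to decide whether a quiver has a
maximal green sequence, and that the problem is $\PSPACE$-complete once a
bound on the $c$-vectors is prescribed. It is $\NP$-hard even for quivers
with at most double arrows that are one mutation away from a quiver with a
given maximal green sequence.

For the quivers of triangulated surfaces without punctures such sequences
always exist, but finding the least length of one is $\NP$-hard: it is
$\NP$-complete to decide whether this length is the number of arcs plus the
number of internal triangles, as it is for polygons.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

Maximal green sequences are sequences of quiver mutations introduced by
Keller~\cite{Keller11} in order to produce quantum dilogarithm identities.
Their applications to Donaldson--Thomas invariants and to bases of cluster
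algebras are surveyed in~\cite{KD20}. We start with the definition, in the
form in which we shall use it.

All our quivers are finite and have neither loops nor $2$-cycles. A quiver
$Q$ amounts to a skew-symmetric form $\omega$ on the lattice with a basis
$(e_i)$ indexed by the vertices: $\omega(e_i,e_j)$ is the number of arrows
$i\to j$ minus the number of arrows $j\to i$. Give each vertex $i$ the
\emph{$c$-vector} $c_i=e_i$. A vertex is \emph{green} if its $c$-vector is
non-negative and \emph{red} if it is non-positive. Mutation at a green
vertex $k$ changes the $c$-vectors by the rule
\begin{equation}\label{e:rule}
c_k\mapsto -c_k,\qquad
c_j\mapsto c_j+\max\bigl(0,\omega(c_j,c_k)\bigr)\,c_k\quad(j\ne k).
\end{equation}
The $c$-vectors always form a basis, each vertex remains either green or
red~\cite{DWZ10}, and the numbers $\omega(c_i,c_j)$ count the arrows of the
mutated quiver~\cite{NZ12}. A \emph{green sequence} is a finite sequence of
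such mutations, and it is \emph{maximal} if all the vertices are red at its
end. We identify it with the list $(\gamma_1,\dots,\gamma_N)$ of the
$c$-vectors at which it mutates.

For example, the quiver $1\to2$ has the two maximal green sequences
$(e_1,e_2)$ and $(e_2,e_1+e_2,e_1)$. If the arrow is doubled only the first
one survives, and an oriented triangle of double arrows has none at all.
Garver and Musiker~\cite{GM17} single out the existence of these sequences
as an important problem, and their lengths have been studied
since~\cite{BDP14}.

\begin{quest*}
Is there an efficient criterion telling which quivers have a maximal green
sequence, and how short such a sequence can be?
\end{quest*}

\subsection{Results on existence}

Answers are known for many families. Acyclic quivers have maximal green
sequences~\cite{BDP14}, and the property passes to full
subquivers~\cite{Muller16} and to triangular extensions~\cite{CaoLi19}. In
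finite mutation type the only exceptions are the quivers of once-punctured
closed surfaces and the class of $X_7$, by work of Ladkani~\cite{Ladkani13},
Seven~\cite{Seven14} and Mills~\cite{Mills17}. On the other hand, Muller
showed that the property is not invariant under mutation~\cite{Muller16}.
The closest published work on complexity that we know is that of
Soukup~\cite{Soukup23}, who proved that certain questions about the numbers
of arrows in a mutation class are $\NP$-hard.

Our main result answers the question in the negative, unless
$\mathrm{P}=\PSPACE$. A quiver is specified by its matrix
$(\omega(e_i,e_j))$, with the entries written in binary. Call a maximal
green sequence \emph{$D$-bounded} if no entry of any $\gamma_t$ exceeds $D$.

\begin{theorem}\label{t:pspace}
It is $\PSPACE$-hard to decide whether a quiver has a maximal green
sequence.

Moreover, deciding for a quiver $Q$ and an integer $D$ whether $Q$ has a
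$D$-bounded maximal green sequence is $\PSPACE$-complete, and this is so
already for $D=1$.
\end{theorem}

\begin{cor*}
Unless $\NP=\PSPACE$, neither the existence nor the non-existence of a
maximal green sequence always has a certificate that can be checked in
polynomial time.
\end{cor*}

The quivers in the proof have large multiplicities of arrows. The next
theorem shows that the problem stays hard without them. It also shows that
the effect of a single mutation is hard to predict.

\begin{theorem}\label{t:np}
It is $\NP$-hard to decide whether a quiver $Q$ with at most two arrows
between any two vertices has a maximal green sequence. This remains true if
the input includes a vertex $k$ and a maximal green sequence of the mutated
quiver $\mu_k(Q)$.
\end{theorem}

In particular, the quivers in Theorem~\ref{t:np} have reddening sequences,
since the existence of those is invariant under mutation~\cite{Muller16}.
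We prove no upper bound for the unrestricted problem, and we do not know
whether it is decidable.

\subsection{Results on surfaces}

Consider the quiver of a triangulation of a marked surface~\cite{FST08}
without punctures. Let $n$ be the number of arcs and $t$ the number of
\emph{internal} triangles, those whose three sides are arcs. For polygons
the least length of a maximal green sequence is $n+t$, by Cormier, Dillery,
Resh, Serhiyenko and Whelan~\cite{CDRSW16}. Garver, McConville and
Serhiyenko~\cite{GMS18} found formulae for annuli and for once-punctured
discs. For arbitrary surfaces there is no efficiently computable formula
unless $\mathrm{P}=\NP$.

\begin{theorem}\label{t:surf}
For a triangulation of a marked surface without punctures, every maximal
green sequence of its quiver has length at least $n+t$. It is
$\NP$-complete to decide whether there is one of length $n+t$.
\end{theorem}

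\subsection{Outline of the proof}

Our basic gadget also appears in Ladkani's classification of the mutation classes
with a constant number of arrows~\cite{Ladkani11}. There a statement about
arbitrary sequences of mutations is reduced to an inspection of the
neighborhood of one arc, and examples are assembled by gluing blocks. The
typical neighborhood, case~(4c) of that paper, consists of two oriented
triangles with a common vertex. We examine how a maximal green sequence can
pass through this neighborhood, and find that it can be made to store one
bit.

Section~\ref{sec:tools} provides tools for combining maximal green
sequences and for constraining them. In Section~\ref{sec:formula} we use
the two triangles to encode a Boolean formula, which gives
Theorem~\ref{t:np}. Clauses are represented by cycles that a linear order
has to break, a device going back at least to~\cite{Papadimitriou79}.

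In Section~\ref{sec:repeat} we replace each vertex of a quiver $H$ by a
binary counter. The maximal green sequences of the resulting quiver consist
of exponentially many independent maximal green sequences of $H$. Three
overlapping copies of this construction pass information from one round to
the next, and Theorem~\ref{t:pspace} follows. Section~\ref{sec:surf} returns
to the neighborhood of an arc and proves Theorem~\ref{t:surf}.

\section{Constructing and constraining green sequences}\label{sec:tools}

\subsection{Known results}

We use the following facts.
\begin{enumerate}
\item[(G1)]
At the end of a maximal green sequence, $c_j=-e_{\sigma(j)}$ for a
permutation $\sigma$ of the vertices~\cite[Prop.~2.10]{BDP14}.

\item[(G2)]
If the vertices $k_1,\dots,k_N$ give a maximal green sequence of $Q$ with
permutation $\sigma$, then $k_2,\dots,k_N,\sigma^{-1}(k_1)$ give one of
$\mu_{k_1}(Q)$ with the same permutation. This is the Rotation Lemma
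of~\cite{BHIT17}.

\item[(G3)]
When a maximal green sequence mutates at $k$, we have
$\omega(c_j,c_k)\le1$ for all $j$. See~\cite[Theorem~4]{BHIT17}, where the
arrows are drawn in the opposite direction.

\item[(G4)]
The terms of a maximal green sequence that are supported on a full
subquiver form a maximal green sequence of that subquiver;
see~\cite{Muller16} and~\cite[\S4]{KD20}.

\item[(G5)]
Fix a non-degenerate potential on $Q$ over $\bC$. By a \emph{module} we mean
a finite-dimensional representation of its Jacobian algebra. For a green
sequence $(\gamma_1,\dots,\gamma_N)$ there are indecomposable modules $B_t$
of dimension vectors $\gamma_t$ with $\Hom(B_t,B_s)=0$ for $s<t$. If the
sequence is maximal, every module has a filtration
$M=M_0\supseteq\dots\supseteq M_N=0$ in which $M_{t-1}/M_t$ is a direct sum
of copies of $B_t$. This is Nagao's theorem~\cite{Nagao13}, as stated
in~\cite[\S5]{KD20}, after taking dual spaces.
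\end{enumerate}

By (G5), each $e_i$ occurs at most once in a green sequence and exactly once
in a maximal one. We write $i\prec j$ if $e_i$ occurs before $e_j$.

\begin{lemma}\label{l:cone}
After $t$ steps of a maximal green sequence $(\gamma_1,\dots,\gamma_N)$,
each $c$-vector is one of
\[
\gamma_{t+1},\dots,\gamma_N,\,-\gamma_1,\dots,-\gamma_t,
\]
and each of these vectors is a non-negative combination of the $c$-vectors.
\end{lemma}
\begin{proof}
Applying (G2) $t$ times, we get a maximal green sequence of the current
quiver. The linear map $e_j\mapsto c_j$ preserves the forms, so it commutes
with~\eqref{e:rule}. It therefore sends the first $N-t$ terms of the new
sequence to $\gamma_{t+1},\dots,\gamma_N$, and the $c$-vectors after these
steps to the vectors $-e_{\sigma(j)}$. Since~\eqref{e:rule} also commutes
with a global change of sign, the other terms are sent to
$-\gamma_1,\dots,-\gamma_t$. The terms of the new sequence are non-negative
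and include all the basis vectors, and both claims follow.
\end{proof}

\subsection{Shuffles and guards}

A \emph{shuffle} of several lists is a list formed by merging them without
changing the order within any of them.

\begin{lemma}\label{l:shuffle}
Let the vertices of $Q$ be divided into parts. Consider the shuffles of
maximal green sequences of the full subquivers on the parts, one for each
part, which satisfy
\begin{equation}\label{e:sign}
\omega(\gamma,\gamma')\ge0\quad\text{whenever $\gamma$ precedes $\gamma'$
and they belong to different parts.}
\end{equation}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
Every such shuffle is a maximal green sequence of $Q$.
\item
If the number of arrows between any two vertices of different parts is
even, then every maximal green sequence of $Q$ is such a shuffle.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Assume inductively that each part has so far evolved as it would on its
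own, and let $\gamma$ be the next term. By Lemma~\ref{l:cone}, a $c$-vector
$c_j$ of another part is either a later term of that part or the negative
of an earlier one. In both cases~\eqref{e:sign} gives
$\omega(c_j,\gamma)\le0$, so the mutation does not change $c_j$.

(b) Make the same inductive assumption. For $j$ in a part other than that
of $\gamma$, the number $\omega(c_j,\gamma)$ is even, and it is at most $1$
by (G3). Hence it is non-positive and $c_j$ does not change. Thus each part
runs through a maximal green sequence of its own. A later term $\gamma'$ of
another part is a non-negative combination of the current $c$-vectors of
that part, by Lemma~\ref{l:cone}. Therefore $\omega(\gamma,\gamma')\ge0$.
\end{proof}

Part~(a) extends the construction for triangular extensions
in~\cite{CaoLi19}.

\begin{defn*}
Let $X$ be a set of vertices of $Q$. To \emph{attach a sink} to $X$ is to
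add a vertex $c$ and an arrow $i\to c$ for each $i\in X$. To \emph{attach a
guard} to $X$ is to attach a sink $c$ and then add a vertex $m$, a double
arrow $c\rightrightarrows m$ and a double arrow $m\rightrightarrows i$ for
each $i\in X$. We write $|\gamma|_X$ for the sum of the entries of $\gamma$
at the vertices of $X$.
\end{defn*}

\begin{lemma}\label{l:guard}
Let $(\gamma_1,\dots,\gamma_N)$ be a maximal green sequence of $Q$ with
$|\gamma_t|_X\le1$ for all $t$. Replace each $\gamma_t$ having
$|\gamma_t|_X=1$ by the two terms $\gamma_t+e_c,\,\gamma_t$. If we put $e_c$
in front, we get a maximal green sequence of $Q$ with a sink attached to
$X$. If we put $e_c,e_m$ in front, we get one of $Q$ with a guard attached
to $X$.
\end{lemma}
\begin{proof}
We have $\omega(\gamma_t,e_c)=|\gamma_t|_X$, so
$(\gamma_1,\dots,\gamma_N,e_c)$ is a maximal green sequence by
Lemma~\ref{l:shuffle}(a). Suppose that $\gamma,\gamma'$ are consecutive
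terms of a maximal green sequence and that $\omega(\gamma,\gamma')$ is $0$
or $1$. By~\eqref{e:rule}, $\gamma'$ is already a $c$-vector before the
mutation at $\gamma$. The square and pentagon relations
(see~\cite[\S2.1]{HI19}) then allow us to replace $\gamma,\gamma'$ by
$\gamma',\gamma$ in the first case, and by $\gamma',\gamma+\gamma',\gamma$
in the second. Moving $e_c$ to the front in this way proves the first
claim.

For the second, note that $\omega(e_c,e_m)=2$ and
$\omega(e_m,\gamma_t)\ge0$, while $\omega(e_m,\gamma_t+e_c)=0$ when
$|\gamma_t|_X=1$. Now apply Lemma~\ref{l:shuffle}(a).
\end{proof}

\subsection{An obstruction}

Fix a maximal green sequence. We call the modules $B_t$ of (G5)
\emph{stable} and order them by their indices. The simple modules $S_i$ are
stable. A module is \emph{thin} if its dimension at each vertex is at most
one.

\begin{lemma}\label{l:thin}
A non-zero thin module $M$ that is not stable has a submodule
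$0\ne L\ne M$ such that every stable quotient of $L$ comes later than every
stable submodule of $M/L$.
\end{lemma}
\begin{proof}
The filtration in (G5) has at least two non-zero layers. Take $L=M_t$, where
$t$ is the index of the first of them. By the vanishing of homomorphisms in
(G5), the stable quotients of $L$ have indices greater than $t$, and the
stable submodules of $M/L$ have indices at most $t$.
\end{proof}

\begin{lemma}\label{l:parallel}
Suppose that a full subquiver of $Q$ consists of a path
$i_1\to i_2\to\dots\to i_k$, $k\ge2$, and one more arrow $i_1\to i_k$. Then
in each maximal green sequence of $Q$ we have $i_j\prec i_{j+1}$ for some
$j$. In particular, a double arrow $i\rightrightarrows j$ forces $i\prec j$.
\end{lemma}
\begin{proof}
By (G4) we may assume that the subquiver is all of $Q$. The thin modules on
which all arrows are non-zero fall into infinitely many isomorphism
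classes, so one of them, $M$, is not stable. The submodule $L$ of
Lemma~\ref{l:thin} is supported on $\{i_{j+1},\dots,i_k\}$ for some
$1\le j<k$. Then $S_{i_{j+1}}$ is a quotient of $L$ and $S_{i_j}$ is a
submodule of $M/L$.
\end{proof}

\section{Quivers from Boolean formulae}\label{sec:formula}

\subsection{The switch}

We call the following quiver a \emph{switch}.
\[
\xymatrix@R=0.8pc{
x \ar[dr] & & y \ar[dd] \\
& o \ar[dl] \ar[ur] \\
u \ar[uu] & & v \ar[ul]
}
\]
Table~\ref{tab:switch} lists three of its maximal green sequences, each of
which is checked by eight applications of~\eqref{e:rule}. A word such as
$ovx$ stands for $e_o+e_v+e_x$. The vertical bars divide the sequences into
segments for later use.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|}
\hline
& \text{mutated vertices} & \text{$c$-vectors} \\ \hline
\mathrm{I} & o,x,y,v,o,x,u,v & o,\ ox,\ y,\ ov,\ ovx,\ v \mid u,\ x \\
\mathrm{II} & y,v,u,o,y,x,u,o & y,\ v \mid u,\ ouy,\ ou,\ x,\ oy,\ o \\
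\mathrm{III} & y,v,o,x,y,o,u,y & y,\ v \mid oy,\ oxy,\ o,\ ox \mid u,\ x
\\ \hline
\end{array}
\]
\caption{Three maximal green sequences of the switch.}\label{tab:switch}
\end{table}

Suppose that a quiver contains disjoint switches as full subquivers. Let
$X_1$ consist of all their vertices $u,x$, let $X_2$ consist of all their
vertices $y,v$, and let $X_3$ consist of all their vertices $x,y$. To
\emph{guard the switches} is to attach a guard $(c_k,m_k)$ to $X_k$ for
$k=1,2,3$. (In this section $c_1,c_2,c_3$ denote vertices.) From the table,
\begin{equation}\label{e:light}
|\gamma|_{X_k}\le1\quad\text{for all terms of I and II if $k\le3$, and of
III if $k\le2$.}
\end{equation}

\begin{lemma}\label{l:switch}
If the switches of a quiver are guarded, then in each maximal green
sequence every switch satisfies
\begin{equation}\label{e:switch}
o\prec v\quad\text{or}\quad u\prec o.
\end{equation}
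\end{lemma}
\begin{proof}
We use Lemma~\ref{l:parallel} throughout. The double arrows give
$c_k\prec m_k\prec i$ for $i\in X_k$. The paths $u\to x\to c_1$ and
$y\to v\to c_2$ then give $u\prec x$ and $y\prec v$. Finally, the path
$x\to o\to y\to c_3$ gives $x\prec o$ or $o\prec y$.
\end{proof}

\subsection{The quiver of a formula}

Let $\Phi$ be a conjunction of clauses, listed in some order. Each clause
has three literals, and none contains a variable together with its
negation. A \emph{conflict} is a pair of occurrences of opposite literals.
Its \emph{first} occurrence is the one in the earlier clause.

We define a quiver $Q^\circ(\Phi)$. For each clause take three \emph{clause
vertices} $w_0,w_1,w_2$, indexed modulo $3$, with no arrows between them.
The $i$-th occurrence in the clause has \emph{tail} $w_i$ and \emph{head}
$w_{i+1}$. For each conflict take a switch. If $p,q$ are the tail and head
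of the first occurrence and $p',q'$ those of the second, add the double
arrows
\begin{equation}\label{e:wires}
p\rightrightarrows o,\qquad v\rightrightarrows q,\qquad
p'\rightrightarrows u,\qquad o\rightrightarrows q'.
\end{equation}
Given a linear order on the clause vertices, call an occurrence
\emph{reversed} if its head precedes its tail.

\begin{lemma}\label{l:sound}
Suppose that the vertices of $Q^\circ(\Phi)$ have a linear order $\prec$ in
which all the arrows~\eqref{e:wires} go forward and every switch
satisfies~\eqref{e:switch}. Then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Each clause has a reversed occurrence. For each conflict we have either
$p\prec o\prec v\prec q$ or $p'\prec u\prec o\prec q'$, so its two
occurrences are not both reversed. Hence there is an assignment making all
the reversed occurrences true.
\end{proof}

Conversely, assume that $\Phi$ is satisfiable. Fix a satisfying assignment
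and choose a true occurrence in each clause. List the basis vectors of the
clause vertices clause by clause, ordering each clause so that only its
chosen occurrence is reversed. Then treat each conflict as follows.
\begin{itemize}
\item
If its first occurrence is not reversed, use sequence~I for its switch.
Insert the first segment just after $e_p$, and the \emph{closing} segment
$u,x$ anywhere after the clause of $p'$.

\item
Otherwise its second occurrence is not reversed, and we use sequence~II.
Insert the \emph{opening} segment $y,v$ anywhere before the clause of $p$,
and the second segment just after $e_{p'}$.
\end{itemize}
Segments inserted at the same place may come in any order. We call the
resulting list a \emph{schedule}.

\begin{lemma}\label{l:schedule}
A schedule satisfies~\eqref{e:sign} when the parts are the switches and the
individual clause vertices. Hence it is a maximal green sequence of
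$Q^\circ(\Phi)$.
\end{lemma}
\begin{proof}
The only arrows between different parts are those in~\eqref{e:wires}. So we
need, for each switch, that the terms involving $o$ lie after $e_p$ and
before $e_{q'}$, that those involving $v$ lie before $e_q$, and that those
involving $u$ lie after $e_{p'}$.

In sequence~I the letters $o$ and $v$ occur only in the first segment, which
lies between $e_p$ and $e_q$, and $u$ occurs only in the closing one. In
sequence~II the letters $o$ and $u$ occur only in the second segment, which
lies between $e_{p'}$ and $e_{q'}$, and $v$ occurs only in the opening one.
Since the clause of $p,q$ precedes that of $p',q'$, all the requirements
are met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:np}]
Let $Q$ be obtained from $Q^\circ(\Phi)$ by guarding its switches. It has at
most two arrows between any two vertices. If $Q$ has a maximal green
sequence, then $\Phi$ is satisfiable by Lemmas~\ref{l:parallel},
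\ref{l:switch} and~\ref{l:sound}. If $\Phi$ is satisfiable, take a schedule
and apply Lemma~\ref{l:guard} three times. This is allowed
by~\eqref{e:light}, because the vertices of one guard do not belong to the
sets of the others. We have thus reduced $3$-satisfiability to our problem.

It remains to construct a maximal green sequence of $\mu_{c_3}(Q)$ for an
arbitrary $\Phi$. List the clause vertices clause by clause and use
sequence~III for every switch. Put its first segment at the beginning, its
second segment just after the clause of $p$, and its third segment at the
end. The requirements in the proof of Lemma~\ref{l:schedule} are met.
By~\eqref{e:light} and Lemma~\ref{l:guard} we obtain a maximal green
sequence of the quiver $Q'$ which has only the first two guards.

Mutation of $Q$ at $c_3$ cancels the arrows from $m_3$ to $X_3$. Hence
$\mu_{c_3}(Q)$ consists of $Q'$, a double arrow
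$m_3\rightrightarrows c_3$, and arrows from $c_3$ to $X_3$. By
Lemma~\ref{l:shuffle}(a) it suffices to put $e_{m_3},e_{c_3}$ in front of
our sequence. Everything here is computed in polynomial time.
\end{proof}

\section{Repeating a quiver exponentially many times}\label{sec:repeat}

In this section $s\ge1$, and $H$ is a quiver with the following property.
\begin{enumerate}
\item[($\diamondsuit$)]
$H$ has at least two vertices and at most two arrows between any two of
them, and it has a vertex $\tau$ receiving a double arrow from every other
vertex.
\end{enumerate}

\subsection{Counters}

A \emph{counter} is the star with a center $z$ and an arrow from $z$ to each
of $s$ leaves $\ell_0,\dots,\ell_{s-1}$. We use the same letters for the
basis vectors. If $0\le n<2^s$ has the binary digits $n_k$, put
$\xi(n)=z+\sum_k n_k\ell_k$. Start with $z$ alone and attach the sinks
$\ell_{s-1},\dots,\ell_0$ in turn. Lemma~\ref{l:guard} shows that
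\[
\ell_0,\ \dots,\ \ell_{s-1},\ \xi(2^s-1),\ \xi(2^s-2),\ \dots,\ \xi(0)
\]
is a maximal green sequence. The set of $c$-vectors just before the step
$\xi(n)$ is called \emph{position $n$}, and the final set is position $-1$.

Define linear functions $r$ and $w$ by $r(z)=1$, $r(\ell_k)=0$, $w(z)=0$
and $w(\ell_k)=2^k$. Call $f$ an \emph{$n$-bystander} if it is a $c$-vector
of position $n$ other than $\xi(n)$, or of position $n-1$ other than
$-\xi(n)$. By Lemma~\ref{l:cone}, such an $f$ is $\xi(n')$ with $n'<n$, or
$-\xi(n')$ with $n'>n$, or $-\ell_k$. Hence
\begin{equation}\label{e:by}
|r(f)|\le1,\qquad w(f)-n\,r(f)\le-1,\qquad \omega(f,\xi(n))\le1.
\end{equation}
The last inequality holds by (G3), since the step $\xi(n)$ changes a
bystander only by a multiple of $\xi(n)$.

Let $\widetilde H$ be the quiver consisting of one counter for each vertex
$i$ of $H$. For $\gamma$ in the counter $i$ and $\gamma'$ in a counter
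$j\ne i$ we set
\begin{equation}\label{e:tilde}
\omega(\gamma,\gamma')=\omega_H(e_i,e_j)\,r(\gamma)r(\gamma')
+6\bigl(w(\gamma)r(\gamma')-r(\gamma)w(\gamma')\bigr).
\end{equation}
Write $\xi_i(n)$ for the vector $\xi(n)$ of the counter $i$, and let
$\iota_n$ be the linear map $e_i\mapsto\xi_i(n)$. For $i\ne j$ we have
\[
\omega\bigl(\xi_i(n),\xi_j(n')\bigr)=\omega_H(e_i,e_j)+6(n-n').
\]
Thus $\iota_n$ preserves the forms, whereas for $n>n'$ there is a multiple
arrow from $\xi_i(n)$ to $\xi_j(n')$.

\begin{prop}\label{p:repeat}
The maximal green sequences of $\widetilde H$ are exactly the following
lists: all the leaves in any order, and then, for $n=2^s-1,\dots,1,0$ in
turn, the image under $\iota_n$ of an arbitrary maximal green sequence of
$H$.
\end{prop}
\begin{proof}
Mutation at a leaf negates it, adds it to the $c$-vector of its own center
and changes nothing else. Suppose that only leaves have been mutated so far
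and that some leaf is still green. Let $\xi_j(n)$ be the $c$-vector of a
center. If a counter $i\ne j$ has a green leaf $\ell$, then
$\omega(\ell,\xi_j(n))\ge6$. Otherwise $n<2^s-1$, and for $i\ne j$ the
$c$-vector $\xi_i(2^s-1)$ satisfies
$\omega(\xi_i(2^s-1),\xi_j(n))\ge4$. By (G3), a maximal green sequence must
therefore begin with all the leaves. After these steps every counter is in
position $2^s-1$.

Next we establish an estimate. Let $a\ne e_i$ be a term of a green sequence
of $H$, and let $a'$ be the sum of its entries at the vertices other than
$i$. By (G5), $a$ is the dimension vector of an indecomposable module other
than $S_i$. In such a module the common kernel of the arrows leaving $i$
lies in the sum of the images of the arrows entering $i$. So $a'\ge1$ and
$a_i\le2a'$. If $f$ is an $n$-bystander of the counter $i$, then
\eqref{e:by} and~\eqref{e:tilde} give $\omega(f,\xi_j(n))\le-4$ for
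$j\ne i$. Consequently
\begin{equation}\label{e:est}
\omega(f,\iota_n(a))\le a_i-4a'\le-2.
\end{equation}

Now suppose that all the counters are in position $n\ge0$, and let $C$ be
the set of vertices carrying the vectors $\xi_i(n)$. A green sequence of
mutations within $C$ is the image under $\iota_n$ of a green sequence of
$H$. By~\eqref{e:est}, the other $c$-vectors of the counter $i$ are affected
only by the step $\xi_i(n)$. This step occurs at most once, and it changes
them as it would in an isolated counter, so they remain $n$-bystanders. If
the sequence of $H$ is maximal, then every $e_i$ occurs in it, and by (G1)
the vertices of $C$ end up carrying the vectors $-\xi_i(n)$. All the
counters are then in position $n-1$. This proves that the lists in the
statement are maximal green sequences.

For the converse we must show that a maximal green sequence cannot mutate
outside $C$ while some vertex of $C$ is green. A green vertex outside $C$
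carries an $n$-bystander $f=\xi_i(n')$ with $n'<n$. If some green vertex of
$C$ carries $\iota_n(a)$ with $a\ne e_i$, then~\eqref{e:est} and (G3) forbid
the mutation at $f$.

Otherwise $C$ has a single green vertex, and it carries $\xi_i(n)$. In terms
of $H$, the other $c$-vectors have negative entries at vertices other than
$i$, so they would stay red after the mutation at $e_i$. That mutation would
thus complete a maximal green sequence of $H$. It follows that every $e_j$
with $j\ne i$ has already occurred, and that $i=\tau$ by
Lemma~\ref{l:parallel}. For $j\ne\tau$ the vector $\xi_j(n-1)$ is therefore
a current $c$-vector, and
\[
\omega\bigl(\xi_j(n-1),f\bigr)=2+6(n-1-n')\ge2.
\]
Again (G3) forbids the mutation at $f$.
\end{proof}

\subsection{Overlapping rounds}

The rounds in Proposition~\ref{p:repeat} are independent of each other. To
let them interact, fix a bilinear form $\beta$ on the lattice of $H$ with
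$\beta(e_i,e_j)\in\{-2,0,2\}$.

\begin{defn*}
A \emph{chain of length $N$} for $(H,\beta)$ is a shuffle of $N$ maximal
green sequences of $H$, called its \emph{stages} $1,\dots,N$, such that:
\begin{enumerate}
\item[(C1)]
If $j'\ge j+2$, then all of stage $j$ precedes all of stage $j'$.
\item[(C2)]
Let $a$ be a term of stage $j$ and $a'$ a term of stage $j+1$. Then $a$
precedes $a'$ if $\beta(a,a')>0$, and follows it if $\beta(a,a')<0$.
\end{enumerate}
\end{defn*}

\begin{prop}\label{p:fold}
From $H$, $\beta$ and $s$ one can construct, in time polynomial in $s$ and
the size of $H$, a quiver $F$ that has a maximal green sequence if and only
if $(H,\beta)$ has a chain of length $N=3\cdot2^s$. If all the terms of the
chain have entries at most $1$, then $F$ has a $1$-bounded maximal green
sequence.
\end{prop}
\begin{proof}
Let $F$ consist of three copies of $\widetilde H$, numbered $\alpha=0,1,2$.
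Extend $r$ and $w$ linearly, and put $T=3w+\alpha r$ on the copy $\alpha$.
Let $\pi$ be the linear map to the lattice of $H$ that sends the center of
the counter $i$ to $e_i$ and each leaf to $0$. For $\gamma$ in the copy
$\alpha$ and $\gamma'$ in the copy $\alpha-1$ (modulo $3$) define
\[
\omega(\gamma,\gamma')=\beta(\pi\gamma,\pi\gamma')
+2\bigl(T(\gamma)r(\gamma')-r(\gamma)T(\gamma')-r(\gamma)r(\gamma')\bigr).
\]
The entries of the matrix of $F$ have $O(s)$ digits, and those between
different copies are even. By Lemma~\ref{l:shuffle}, the maximal green
sequences of $F$ are exactly the shuffles satisfying~\eqref{e:sign} of three
lists as in Proposition~\ref{p:repeat}.

Give the round $n$ of the copy $\alpha$ the \emph{height} $h=3n+\alpha$, and
call it stage $N-h$. Let $\gamma$ and $\gamma'$ be terms of rounds of
heights $h$ and $h'$ in the copies $\alpha$ and $\alpha-1$. Put
$a=\pi\gamma$ and $a'=\pi\gamma'$, and write $|a|$ for the sum of the
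entries of $a$. Then
\[
\omega(\gamma,\gamma')=\beta(a,a')+2(h-h'-1)\,|a|\,|a'|.
\]
Here $h-h'-1$ is divisible by $3$, and $|\beta(a,a')|\le2|a|\,|a'|$. So for
$h=h'+1$ condition~\eqref{e:sign} amounts to (C2). In all other cases it says
that the round of greater height comes entirely before the other one.
Together with the order of the rounds within each copy, this is (C1).

Hence deleting the leaves from a maximal green sequence of $F$ gives a
chain. Conversely, given a chain, transport its stages by the maps $\iota_n$
and put all the leaves in front. A leaf $\ell$ satisfies
$\omega(\ell,\gamma)=2T(\ell)r(\gamma)\ge0$ for every term $\gamma$ of
another copy, so~\eqref{e:sign} holds. The last claim follows because
$\iota_n$ sends vectors with entries $0,1$ to such vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pspace}}

We reduce from \emph{periodic satisfiability}, which is $\PSPACE$-complete
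by a theorem of Orlin~\cite{Orlin81}; see also~\cite[\S19.3]{Papadimitriou94}.
The input is a conjunction $\Phi(\bx,\bx')$ of clauses of three literals in
two lists of $s$ variables. One asks whether there is an infinite sequence
$\bx_1,\bx_2,\ldots\in\{0,1\}^s$ such that $\Phi(\bx_j,\bx_{j+1})$ holds for
all $j$. Put $N=3\cdot2^s$. By the pigeonhole principle, such a sequence
exists if and only if
\[
\Phi_N=\Phi(\bx_1,\bx_2)\wedge\dots\wedge\Phi(\bx_N,\bx_{N+1})
\]
is satisfiable. We discard any clause containing a variable and its
negation.

Apply the construction of Section~\ref{sec:formula} to the infinite
conjunction $\Phi_\infty$ of all the $\Phi(\bx_j,\bx_{j+1})$, ordering its
clauses by $j$ and in the same way for each $j$. Let the $j$-th
\emph{layer} of $Q^\circ(\Phi_\infty)$ consist of the clause vertices of
$\Phi(\bx_j,\bx_{j+1})$ and the switches of the conflicts whose first
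occurrence lies in that formula. All the layers are copies of one quiver
$H^\circ$ of polynomial size.

The second occurrence of a conflict lies in the same layer as the first or
in the next one. So arrows between different layers are double arrows
joining consecutive layers. Let $\beta(e_i,e_{i'})$ be the value of $\omega$
on the vertex $i$ of one layer and the vertex $i'$ of the next. Form $H$
from $H^\circ$ by guarding its switches and then adding a vertex $\tau$ as
in~($\diamondsuit$). Extend $\beta$ by zero on the seven new vertices.

Suppose that $(H,\beta)$ has a chain of length $N$. Identify stage $j$ with
layer $j$, and order the vertices of $Q^\circ(\Phi_N)$ by the places of their
basis vectors in the chain. The arrows~\eqref{e:wires} go forward: within a
layer by Lemma~\ref{l:parallel}, and between layers by (C2). Every switch
satisfies~\eqref{e:switch} by Lemma~\ref{l:switch}. So $\Phi_N$ is
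satisfiable by Lemma~\ref{l:sound}.

Suppose conversely that $\Phi_\infty$ is satisfiable, and form a schedule
for it. Between the clause vertices of layers $j+1$ and $j+2$, put first the
closing segments of layer $j$ and then the opening segments of layer $j+2$.
The opening segments of layers $1$ and $2$ go just before their clause
vertices. Discard all the layers after the $N$-th.

By Lemmas~\ref{l:schedule} and~\ref{l:shuffle}(a), the terms of each layer
form a maximal green sequence of $H^\circ$, and (C2) holds. Our placement of
the segments gives (C1). Now apply Lemma~\ref{l:guard} three times to each
layer, using~\eqref{e:light}. Put the basis vectors of the guards just before
the first term of the layer, and put each other new term next to the term
from which it arises. Finally add $e_\tau$ just after the last term of the
layer. Each layer has become a maximal green sequence of $H$, by
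Lemma~\ref{l:shuffle}(a). Conditions (C1) and (C2) persist, since $\beta$
ignores the new vertices. We have obtained a chain whose terms have entries
at most $1$.

Let $F$ be the quiver of Proposition~\ref{p:fold}. It has a $1$-bounded
maximal green sequence when the answer for $\Phi$ is positive, and no
maximal green sequence when the answer is negative. This proves both lower
bounds.

For the upper bound, guess a green sequence one step at a time, storing
only the current $c$-vectors. Reject if an entry exceeds $D$ in absolute
value, and accept if all the vertices are red. By Lemma~\ref{l:cone}, the
accepting runs are exactly the $D$-bounded maximal green sequences. This
non-deterministic algorithm uses polynomial space, so the problem lies in
$\PSPACE$ by Savitch's theorem. \qed

\section{On quivers from unpunctured surfaces}\label{sec:surf}

Let $Q$ be the quiver of a triangulation of a marked surface without
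punctures. Each arc is a side of two distinct triangles. An internal
triangle contributes an oriented $3$-cycle, and a triangle with one boundary
side contributes a single arrow. The sum of these $3$-cycles is a
non-degenerate potential~\cite{Labardini09}, and the relations in its
Jacobian algebra are the paths of length two within an internal
triangle~\cite{ABCP10}. We apply (G5) to this potential.

\subsection{The neighborhood of an arc}

Fix a maximal green sequence. Call an arrow $\alpha\colon x\to y$
\emph{backward} if $y\prec x$. In this case the two-dimensional module
$M(\alpha)$ on which only $\alpha$ is non-zero is stable, by
Lemma~\ref{l:thin}. Every internal triangle has a backward arrow, so the
length of the sequence is at least $n+t$. This is the first assertion of
Theorem~\ref{t:surf}.

Call the sequence \emph{tight} if its length is $n+t$. Then each internal
triangle has exactly one backward arrow, no other arrow is backward, and no
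stable module has dimension greater than two. If $x\to y$ is the backward
arrow of an internal triangle and $z$ is its third side, then
$y\prec z\prec x$. We call $z$ the \emph{middle} of the triangle.

\begin{prop}\label{p:middle}
For a tight sequence, an arc common to two internal triangles is the middle
of at least one of them.
\end{prop}
\begin{proof}
Otherwise the arc $k$ is an endpoint of the backward arrows $\alpha$ and
$\alpha'$ of both triangles. In each of three cases we find a stable module
of dimension three, which is a contradiction.

Suppose first that these arrows form a path $x\to k\to y$. It is not a
relation, so it defines a thin uniserial module. Since $y\prec k\prec x$,
neither of its proper non-zero submodules has the property in
Lemma~\ref{l:thin}, and the module is stable.

Suppose next that $\alpha\colon k\to y$ and $\alpha'\colon k\to y'$. Then
$y\ne y'$ by Lemma~\ref{l:parallel}. Let $z'$ be the middle of the triangle
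of $\alpha'$. The path $z'\to k\to y$ defines a thin uniserial module of
dimension three, which is not stable. As $y\prec k$, the submodule in
Lemma~\ref{l:thin} cannot be $S_y$, so it is $M(\alpha)$. Hence $S_{z'}$,
and with it $S_{y'}$, comes before $M(\alpha)$. By symmetry $S_y$ comes
before $M(\alpha')$.

Consider now the thin module on which only $\alpha$ and $\alpha'$ are
non-zero. Its proper non-zero submodules are $S_y$, $S_{y'}$ and
$S_y\oplus S_{y'}$, with the quotients $M(\alpha')$, $M(\alpha)$ and $S_k$.
None of them has the property in Lemma~\ref{l:thin}, so the module is stable.

The case where both arrows end at $k$ is dual to the last one.
\end{proof}

Following~\cite{Ladkani11}, let $\cQ_{g,b}$ with $b>0$ be the mutation class
of the surface of genus $g$ having $b$ boundary components, one marked point
on each of them and no punctures.

\begin{cor}
If $g\ge2$, no quiver in $\cQ_{g,b}$ has a maximal green sequence of length
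$n+t$.
\end{cor}
\begin{proof}
By~\cite[Theorem~1]{Ladkani11} such a quiver has $n=6(g-1)+4b$ vertices and
$12(g-1)+7b$ arrows. There are $b$ non-internal triangles, each with one
boundary side, so the number of arrows is $3t+b$ and $t=4(g-1)+2b$. At least
$n-2b>t$ arcs are common to two internal triangles, and they cannot all be
middles.
\end{proof}

\subsection{Rings of triangles}

For even $k\ge2$, a \emph{ring} has the vertices $a_i,d_i,p_i,q_i$ for
$i\in\bZ/k\bZ$ and the $2k$ oriented triangles
\[
a_i\to d_i\to p_i\to a_i,\qquad\qquad
a_{i+1}\to d_i\to q_i\to a_{i+1}.
\]
We call the vertices $p_i$ and $q_i$ its \emph{ports}.

Let $\Phi$ be a conjunction of clauses, each involving three distinct
variables. For a variable with $m$ occurrences take a ring with $k=2m$, and
assign the even indices $i$ to these occurrences. A positive occurrence has
\emph{entry} $p_i$ and \emph{exit} $q_i$. A negative one has entry $q_i$ and
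exit $p_i$. Order the three occurrences of each clause cyclically, and draw
a \emph{clause arrow} from the exit of each to the entry of the next. Denote
the resulting quiver by $R(\Phi)$. Satisfiability remains $\NP$-complete for
formulae whose incidence graph of variables and clauses is connected, so we
may assume that $R(\Phi)$ is connected.

\begin{lemma}
$R(\Phi)$ is the quiver of a triangulation of a surface without punctures,
whose internal triangles are those of the rings.
\end{lemma}
\begin{proof}
Take an oriented triangle for each $3$-cycle listed above, a triangle with
one boundary side for each clause arrow, and a triangle with two boundary
sides for each port of odd index. Each vertex of $R(\Phi)$ labels exactly two
sides, and gluing them gives a triangulated oriented surface, as
in~\cite[\S13]{FST08}.

A puncture would give a closed walk in $R(\Phi)$ in which consecutive arrows
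come from different triangles. No two clause arrows are consecutive, so the
walk would contain one of the paths
\[
p_i\to a_i\to d_{i-1}\to p_{i-1},\qquad\qquad
q_i\to a_{i+1}\to d_{i+1}\to q_{i+1},
\]
continued by clause arrows at both ends. This is impossible, because one of
the two ends has odd index.
\end{proof}

\begin{prop}\label{p:ring}
$R(\Phi)$ has a tight sequence if and only if $\Phi$ is satisfiable.
\end{prop}
\begin{proof}
Suppose that there is a tight sequence. By Proposition~\ref{p:middle}, each
of the $2k$ arcs $a_i,d_i$ of a ring is the middle of one of its $2k$
triangles. Going around the ring, we see that there are only two
possibilities. In the first, $a_i$ is the middle of the triangle of $p_i$
and $d_i$ is the middle of the triangle of $q_i$, for all $i$. Then
$p_i\prec d_i\prec q_i$, and we declare the variable false. In the second,
these middles are $d_i$ and $a_{i+1}$. Then $q_i\prec d_i\prec p_i$, and we
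declare the variable true.

With this assignment, the entry of a false literal precedes its exit. Clause
arrows are not backward, so a clause with three false literals would give a
cycle in the order $\prec$. Hence $\Phi$ is satisfied.

Conversely, fix a satisfying assignment. Divide the ring of a false variable
into the parts $\{d_i,p_i\}$ and $\{q_i,a_{i+1}\}$, with the maximal green
sequences
\[
(p_i,\ \lambda_i,\ d_i),\qquad(a_{i+1},\ \rho_i,\ q_i),\qquad
\text{where }\lambda_i=d_i+p_i,\quad\rho_i=q_i+a_{i+1}.
\]
Here vertices also denote their basis vectors. For a true variable,
transport these parts and sequences by the automorphism of the ring given by
$p_i\leftrightarrow q_{-i}$, $d_i\mapsto d_{-i}$, $a_i\mapsto a_{1-i}$.
Altogether there are $n+t$ terms.

Let $\Gamma$ be the directed graph on these terms that has an edge
$\gamma\to\gamma'$ if $\gamma'$ follows $\gamma$ directly in one part, or if
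they lie in different parts and $\omega(\gamma,\gamma')>0$. By
Lemma~\ref{l:shuffle}(a) it is enough to show that $\Gamma$ has no oriented
cycle. Within the ring of a false variable, the edges of $\Gamma$ are
\begin{gather*}
p_i\to a_i,\ \lambda_i,\ \rho_{i-1};\qquad
a_i\to\lambda_{i-1},\ \rho_{i-1},\ d_{i-1},\ d_i;\\
\lambda_i\to d_i,\ q_i;\qquad
\rho_i\to d_{i+1},\ q_i;\qquad
d_i\to q_i.
\end{gather*}
These edges form no cycle. A path between terms involving ports changes the
index of the port by at most one, and there is no path from a term involving
some $q_i$ to a term involving some $p_j$. The same holds for a true
variable with the letters $p$ and $q$ exchanged.

Each remaining edge comes from a clause arrow, and leads from a term
involving its exit to a term involving its entry. A cycle must use such
edges. Whenever it enters a ring at the entry of an occurrence, it has to
leave at the exit of the same occurrence, since the indices of all entries
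and exits are even. By the previous paragraph this is possible only if the
literal is false. The cycle would therefore run through all three
occurrences of a clause and show them to be false, a contradiction.
\end{proof}

Proposition~\ref{p:ring} shows that the problem in Theorem~\ref{t:surf} is
$\NP$-hard. It lies in $\NP$ because a sequence of $n+t$ vertices can be
checked in polynomial time: quivers from surfaces have at most two arrows
between any two vertices, so by~\eqref{e:rule} the entries of the
$c$-vectors stay below $3^{n+t}$ in absolute value. This completes the proof
of Theorem~\ref{t:surf}.

\begin{remark}
Two questions are left open. One is whether Theorem~\ref{t:pspace} holds for
quivers with bounded multiplicities of arrows. The other is whether some
computable function of $Q$ bounds the length of a shortest maximal green
sequence when one exists. The latter is equivalent to the decidability of
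the unrestricted existence problem.
\end{remark}

\end{document}
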